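\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\up{\uparrow}
\def\down{\downarrow}
\def\HH{{\cal H}}
\def\LL{{\cal L}}
\begin{document}

\title{Flux-Dependent Spectrum and Thermal Spectral Functions of the 1D Supersymmetric t-J Model with $1/r^2$ Exchange and Hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain every energy level of the 1D supersymmetric t-J model with inverse-square couplings on a ring threaded by arbitrary charge and spin fluxes. The same construction gives the electron and spin-flip matrix elements between arbitrary excited states at the smallest wavevector, and hence the corresponding spectral functions at every temperature. At infinite temperature we find the electron, spin and charge spectral functions in closed form throughout the Brillouin zone, for any doping and magnetization.
\end{abstract}

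\maketitle

Lattice models with inverse-square interactions are among the few strongly correlated systems whose energies can be written down explicitly. The spin chain of Haldane and Shastry\cite{hs} was extended to finite doping by Kuramoto and Yokoyama\cite{ky}, and Kawakami\cite{kawa} proposed asymptotic Bethe-ansatz (ABA) equations for the resulting supersymmetric t-J model. Wang, Liu and Coleman\cite{wlc} derived these levels from Jastrow wavefunctions, and obtained the free energy from a degeneracy rule inferred from small systems. The degeneracies have since been traced to a Yangian symmetry\cite{yangian}. For periodic boundary conditions, the full spectrum and the free energy are now known in any magnetic field\cite{kk,bm}.

Less is known when the ring encloses a flux. Fukui and Kawakami\cite{fk} found Jastrow eigenstates and ABA equations at rational flux, and Liu and Wang\cite{lw} studied the integrability of the twisted t-J model. Klabbers and Lefebvre\cite{kl} have recently shown that the ABA misses some of the twisted levels even without holes. They left open both the complete spectrum and the construction of a commuting family of charges.

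Thermal dynamics has also lagged behind thermodynamics. Exact dynamical correlations are available in the ground state\cite{zero}, but a thermal average involves all the Yangian descendants, whose norms and overlaps are the subject of current work\cite{jlm}. For the spin chain, Peysson\cite{peysson} has developed a form factor expansion. Bulchandani and Ha\cite{bh} have given a hydrodynamic theory of the longitudinal structure factor, and found empirically a closed form at infinite temperature, zero magnetization and the smallest wavevector.

Here we show that both problems can be attacked by following the eigenstates through the insertion of a flux quantum. We derive the complete spectrum at arbitrary flux, Eq.~(\ref{spec}), and the electron and spin-flip spectral functions at the smallest wavevector and any temperature, Eq.~(\ref{finiteT}). We then derive the infinite-temperature spectral functions at all wavevectors, Eqs.~(\ref{offdiag})--(\ref{electron}). Our tools are the Dunkl operators of Refs.~\cite{yangian,dunkl} and the intertwiner method for nonsymmetric Jack polynomials\cite{knop}. The basis they produce is a lattice version of the Gelfand-Tsetlin basis\cite{uglov,jlm}. We prove the properties we need directly on the lattice, without a freezing limit.

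The model on a ring of $N$ sites is
\begin{equation}
H=\sum_{i\ne j}\frac{t}{d^2(i-j)}\Big[-\sum_\sigma c^\dagger_{i\sigma}c_{j\sigma}+{\bf S}_i\cdot{\bf S}_j-\tfrac14n_in_j\Big],
\end{equation}
where $t>0$, $d(n)=(N/\pi)\sin(\pi n/N)$, and double occupancy is excluded. Regard the hole as a bosonic species $0$ and the electrons as fermionic species $\up,\down$. If $P_{ij}$ is the graded exchange of the occupants of two sites, then\cite{bm}
\begin{equation}
H=\frac{2\pi^2t}{N^2}\HH-t_0\sum_in_i,\qquad
\HH=\sum_{i<j}\frac{1-P_{ij}}{2\sin^2[\pi(i-j)/N]},
\end{equation}
with $t_0=\pi^2t(1-N^{-2})/3$. We drop the $t_0$ term, which only shifts the chemical potential and the electron frequency. We allow any number of species $a=1,\dots,r$, with $\eta_a=1$ for bosons and $\eta_a=-1$ for fermions, so that the $SU(m|n)$ chains are included.

Let species $a$ see a flux $\phi_a$, in units of the flux quantum. Following Ref.~\cite{fk}, we wrap the infinite chain around the ring. In an exchange that moves $a$ from $i$ to $j$ and $b$ from $j$ to $i$, the amplitude $1/2\sin^2\pi y$, with $y=(i-j)/N$, is replaced by
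\begin{equation}
\frac1{2\pi^2}\sum_{l=-\infty}^\infty\frac{e^{2\pi i\phi(y+l)}}{(y+l)^2}
=\frac1{2\sin^2\pi y}+i\phi\cot\pi y-|\phi| ,\qquad \phi=\phi_a-\phi_b .
\label{wrap}
\end{equation}
The diagonal terms are unchanged. The equality is an elementary Fourier series, valid for $|\phi|\le1$. Integer shifts of a flux are gauge transformations, so we may number the species so that $\phi_1\le\dots\le\phi_r\le\phi_1+1$.

It is convenient to begin with $N$ distinguishable particles, each with its own flux, $\phi_1\le\dots\le\phi_N\le\phi_1+1$. Their coordinates $(z_1,\dots,z_N)$ run over the $N!$ arrangements of the points $\zeta_j=e^{2\pi ij/N}$. Let $K_{\alpha\beta}$ exchange $z_\alpha$ and $z_\beta$, and put $w_{\alpha\beta}=(z_\alpha+z_\beta)/(z_\alpha-z_\beta)$. By Eq.~(\ref{wrap}), the Hamiltonian is linear in the fluxes,
\begin{equation}
\HH(\phi)=\HH+\sum_\alpha\phi_\alpha D_\alpha,\qquad
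D_\alpha=\sum_{\beta\ne\alpha}\big[w_{\beta\alpha}+{\rm sgn}(\alpha-\beta)\big]K_{\alpha\beta}.
\label{linear}
\end{equation}
For the spin chain, a linear relation between the twisted and untwisted Hamiltonians appears in Ref.~\cite{kl}. The $D_\alpha$ are Hermitian. The operator $K=K_{\alpha,\alpha+1}$ commutes with $\HH$ and with $D_\gamma$ for $\gamma\ne\alpha,\alpha+1$, and the definition gives
\begin{equation}
D_{\alpha+1}=KD_\alpha K+2K .
\label{hecke}
\end{equation}
Let $R$ be the cyclic relabeling, $Rz_\alpha R^{-1}=z_{\alpha+1}$, and put $U=Rz_N$. Conjugation by $z_N$ adds one flux quantum to particle $N$, so that
$U^{-1}\HH(\phi_1,\dots,\phi_N)U=\HH(\phi_2,\dots,\phi_N,\phi_1+1)$.
Both sides lie in the range where Eq.~(\ref{linear}) holds. Comparing coefficients, we find
\begin{equation}
U^{-1}\HH U=\HH+D_N,\qquad U^{-1}D_{\alpha+1}U=D_\alpha\qquad(D_{N+1}\equiv D_1).
\label{cyclic}
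\end{equation}

These relations generate all the eigenstates. For a permutation $\lambda=(\lambda_1,\dots,\lambda_N)$ of $1,\dots,N$, define its motif by $\tau_j=1$ if $j+1$ stands to the left of $j$, and $\tau_j=0$ otherwise. We look for unit vectors with
\begin{equation}
D_\alpha|\lambda\rangle=(2\lambda_\alpha-N-1)|\lambda\rangle,\qquad
\HH|\lambda\rangle=\sum_{j=1}^{N-1}\tau_j\,j(N-j)\,|\lambda\rangle .
\label{basis}
\end{equation}
The constant wavefunction is such a vector for the identity permutation. Two operations produce new solutions from old ones.

The first is an exchange. Put $g=\lambda_{\alpha+1}-\lambda_\alpha$. By Eq.~(\ref{hecke}), the vector $(K-1/g)|\lambda\rangle$ has the eigenvalues of $D_\alpha$ and $D_{\alpha+1}$ interchanged. It is therefore orthogonal to $|\lambda\rangle$, and its squared norm is $1-1/g^2$. If $|g|>1$, we obtain a solution with two neighboring entries exchanged and the same motif. If $g=\pm1$, we learn that $K|\lambda\rangle=\pm|\lambda\rangle$.

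The second is a rotation. By Eq.~(\ref{cyclic}), $U$ moves the last entry, $j=\lambda_N$, to the front, and adds $2j-N-1$ to the energy. In the motif, $\tau_j$ changes from 1 to 0 and $\tau_{j-1}$ from 0 to 1. Since $(j-1)(N-j+1)-j(N-j)=2j-N-1$, we again have a solution.

Any two permutations with the same motif are connected by exchanges: we sort one into the other by swapping only neighbors on whose order they disagree. If the motif is nonzero, take the smallest $j$ with $\tau_j=1$. This entry can be placed last without changing the motif, and a rotation then lowers $\sum_jj\tau_j$ by one. Every permutation is thus connected to the identity, and all the steps are reversible. We have constructed $N!$ vectors with distinct eigenvalues of the $D_\alpha$, which form an orthonormal basis. In particular, $\HH$ and the $D_\alpha$ all commute.

To return to identical particles, divide the labels $1,\dots,N$ into consecutive blocks $B_1,\dots,B_r$ of sizes $N_a$. Physical states obey $K_{\alpha,\alpha+1}=\eta_a$ inside $B_a$. Assign to each $\lambda$ the word $s=(s_1,\dots,s_N)$, where $s_j=a$ if the entry $j$ lies in block $B_a$. The span of the $|\lambda\rangle$ with a given word and motif is invariant under exchanges inside the blocks, so we may look for physical states in each such span separately.

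In the plane spanned by $|\lambda\rangle$ and its exchanged partner, the eigenvector with $K=\eta_a$ has weights $(1\pm\eta_a/g)/2$, both nonzero. By the sorting argument, each span therefore contains at most one physical state, and all of its components are nonzero. Moreover, the word determines the motif. If $s_j\ne s_{j+1}$, this follows from the order of the blocks. If $s_j=s_{j+1}=a$, the span contains a permutation in which $j$ and $j+1$ are neighbors, because the order constraints within a block form a union of paths. On this vector $K=1-2\tau_j$, which must equal $\eta_a$. Hence $\tau_j=\tau(s_j,s_{j+1})$, where
\begin{equation}
\tau(a,b)=\begin{cases}1& \text{if $a>b$, or if $a=b$ is fermionic,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
There are $N!/\prod_aN_a!$ words and equally many physical states, so each word carries exactly one state $|s\rangle$. The complete spectrum, with multiplicities, is
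\begin{equation}
E(s)=\frac{2\pi^2t}{N^2}\Big[\sum_{j=1}^{N-1}\tau(s_j,s_{j+1})\,j(N-j)+\sum_{j=1}^N\phi_{s_j}(2j-N-1)\Big].
\label{spec}
\end{equation}
At zero flux, this is the known spectrum\cite{bm}. At nonzero flux, it supplies the levels missed by the ABA, for all $N$ and all real $\phi_a$. The commuting charges $\sum_{\alpha\in B_a}D_\alpha^n$ have eigenvalues $\sum_{j:s_j=a}(2j-N-1)^n$, and distinguish all the states.

We next need the thermal distribution of the words. Introduce the rapidities $p_j=\pi(2j-N-1)/N$ and the dispersion
\begin{equation}
\varepsilon(q)=\tfrac12t\,q(2\pi-q),\qquad 0\le q\le2\pi .
\end{equation}
Since the charges above are conserved, we may weight each state by $e^{-E(s)/T}\prod_jx_{s_j}(p_j)$, with continuous positive fugacities $x_a(p)$. Constant fugacities describe equilibrium. A term linear in $p$ in $\ln x_a$ couples to the current $\partial E/\partial\phi_a$. The flux term in Eq.~(\ref{spec}) is $O(1)$ and does not affect the bulk free energy.

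As in Ref.~\cite{bm}, the partition function is a product of slowly varying positive matrices $x_a\theta^{\tau(a,b)}$, where $\theta(p)=e^{-\varepsilon(\pi+p)/T}$. Cut the product into segments of length $L$. Each cut changes its logarithm by a bounded amount, and the matrices within a segment become equal as $N\to\infty$. Letting $L\to\infty$ afterwards gives
\begin{equation}
\lim_{N\to\infty}\frac FN=-\frac T{2\pi}\int_{-\pi}^\pi dp\,\ln\Lambda(p),
\label{free}
\end{equation}
where $\Lambda$ is the Perron eigenvalue. If $u$ is the positive eigenvector, put $\Sigma_a=\theta\sum_{b\le a}u_b+\sum_{b>a}u_b$. The eigenvalue equation says that $\Lambda u_a$ equals $x_a\Sigma_{a-1}$ for a boson and $x_a\Sigma_a$ for a fermion. Using $\Sigma_{a-1}-\Sigma_a=(1-\theta)u_a$ and $\Sigma_r=\theta\Sigma_0$, we find
\begin{equation}
\prod_a\big[1-\eta_a(1-\theta)x_a/\Lambda\big]^{\eta_a}=\theta ,
\end{equation}
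with every bracket positive. By monotonicity, this fixes $\Lambda>0$ uniquely when $\theta<1$. For the t-J model it is the positive root of
$\Lambda^2-[x_0+\theta(x_\up+x_\down)]\Lambda=\theta(1-\theta)x_\up x_\down$.
With constant fugacities we recover the free energy of Refs.~\cite{wlc,kk,bm}.

Equation~(\ref{free}) is the limit of a cumulant generating function, and is differentiable in the fugacities. The empirical distribution of the rapidities of species $a$ therefore converges in probability to $\rho_a(p)\,dp/2\pi$, where
\begin{equation}
\rho_a(p)=\frac{\partial\ln\Lambda}{\partial\ln x_a}\propto\frac{x_a}{\Lambda-\eta_a(1-\theta)x_a},\qquad \sum_a\rho_a(p)=1 .
\label{rho}
\end{equation}

We now turn to dynamics, at zero flux and constant fugacities. Let $X_j^{ab}$ be the Hubbard operator which changes $b$ into $a$ on site $j$. Thus $X^{\sigma0}$ is the projected electron creation operator, and $X^{\up\down}=S^+$. For a single-site operator $O$, write $\hat O_k=\sum_j\zeta_j^kO_j$ and $q=2\pi k/N$, with $1\le k\le N-1$. The structure factor is
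\begin{equation}
S_O(q,\omega)=\frac1N\Big\langle\sum_{s'}|\langle s'|\hat O_k|s\rangle|^2\,\delta\big(\omega-E(s')+E(s)\big)\Big\rangle ,
\end{equation}
where the outer brackets denote the thermal average over $s$. For $a\ne b$, the spectral function is
$A^{ab}(q,\omega)=S_{X^{ab}}(q,\omega)-\eta_a\eta_bS_{X^{ba}}(2\pi-q,-\omega)$.

The weights $(1\pm\eta_a/g)/2$ found above imply that, for $\lambda$ with word $s$,
\begin{equation}
|\langle\lambda|s\rangle|^2=\prod_a\frac1{N_a!}\prod_{\alpha<\beta\in B_a}\Big(1+\frac{\eta_a}{\lambda_\beta-\lambda_\alpha}\Big).
\end{equation}
Indeed, this expression has the right ratios and vanishes on the wrong motifs. It is normalized because antisymmetrizing $\prod_{\alpha<\beta}(\lambda_\beta-\lambda_\alpha+\eta)$ in $n$ variables gives $n!$ times the Vandermonde product. The same identity shows that the last ($+$) or first ($-$) entry of block $B_a$ equals a given $j$ with $s_j=a$ with probability
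\begin{equation}
\frac1{N_a}\prod_{i\ne j,\ s_i=a}\Big(1\pm\frac{\eta_a}{j-i}\Big).
\label{prob}
\end{equation}

At zero flux the order of the species is arbitrary, so we put $a$ first and $b$ last. Up to a sign, $\hat X_1^{ab}$ then acts as $\sqrt{N_b(N_a+1)}\,U$, followed by projection onto physical states. It can only change one letter $s_j=b$ into $a$, giving a word $s'$, and by Eq.~(\ref{cyclic}) the energy transfer is $tqp_j$.

Apply $U$ to the part of $|s\rangle$ with $\lambda_N=j$, and compare the result with the part of $|s'\rangle$ with $\lambda_1=j$. Both are physical states of a system in which particle 1 is a species by itself, and they have the same word in that system. They are therefore parallel, and $|\langle s'|U|s\rangle|^2$ is the product of two probabilities (\ref{prob}). This gives
\begin{equation}
|\langle s'|\hat X^{ab}_1|s\rangle|^2=W_j\equiv\prod_{i\ne j}\Big(1+\frac{\chi(s_i)}{j-i}\Big),
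\label{ff}
\end{equation}
where $\chi(b)=\eta_b$, $\chi(a)=-\eta_a$, and $\chi=0$ for the other species. This is a lattice counterpart of the one-box Pieri coefficients for Jack polynomials and their spin generalizations\cite{uglov}.

At $q=2\pi/N$ we thus have $A^{ab}=\sum_jA_j\,\delta(\omega-tqp_j)$, with $A_j=\eta_b\langle\chi(s_j)W_j\rangle/N$. These weights are the residues of a single product:
\begin{equation}
1+2\pi\eta_b\sum_j\frac{A_j}{\xi-p_j}
=\Big\langle\prod_j\Big(1+\frac{2\pi\chi(s_j)}{N(\xi-p_j)}\Big)\Big\rangle
\ \longrightarrow\ \exp\int_{-\pi}^\pi\frac{m(p)\,dp}{\xi-p},
\label{stieltjes}
\end{equation}
where $m(p)=\eta_b\rho_b(p)-\eta_a\rho_a(p)$. The limit holds for $\xi\notin[-\pi,\pi]$, since the product is uniformly bounded and the rapidity distributions converge. This exponential form is familiar from Kerov's work on Young diagrams\cite{kerov}.

Suppose that $\eta_a\ne\eta_b$ or $x_a\ne x_b$. Detailed balance makes $A_j$ equal to a nonnegative number times $1-\eta_a\eta_b(x_a/x_b)e^{-tqp_j/T}$. For large $N$ the $A_j$ therefore have a common sign, and $|\sum_jA_j|\le1$. Equation~(\ref{stieltjes}) then implies weak convergence of the spectral measure in the variable $p=\omega/tq$. The function $m(p)$ is smooth. If $|m(\pm\pi)|<1$, as is always the case in the t-J model, there are no atoms at the end points. The discontinuity across the cut gives
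\begin{equation}
tq\,A^{ab}(q,tqp)\ \longrightarrow\ \eta_b\,\frac{\sin\pi m(p)}{2\pi^2}\,
\exp\Big[{\rm P}\!\!\int_{-\pi}^\pi\frac{m(p')\,dp'}{p-p'}\Big],\qquad |p|<\pi,
\label{finiteT}
\end{equation}
and zero outside this interval.

Equation~(\ref{finiteT}) holds at $q=2\pi/N$ for every $T>0$. For the electron, $m(p)=1-\rho_{-\sigma}(p)$, and the spectrum diverges at its upper edge as $(\pi-p)^{-m(\pi)}$, with $m(\pi)=(x_0+x_\sigma)/(x_0+x_\up+x_\down)$. Thermal fluctuations change this exponent but do not round the edge. In the undoped chain, dividing by $1-x_a/x_b$ and then letting the field vanish gives the profile $\sqrt{\theta(p)}$, in agreement with the hydrodynamic prediction\cite{bh}.

At infinite temperature, with fixed fugacities, we can reach all wavevectors. The thermal state is now a product state with densities $\rho_a$, and the letters of $s$ are independent. With $m=\eta_b\rho_b-\eta_a\rho_a$, Eq.~(\ref{ff}) gives, for every $N$,
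\begin{equation}
S_{X^{ab}}\Big(\frac{2\pi}N,\omega\Big)=\frac{\rho_b}N\sum_{j=1}^N\frac{(1+m)_{j-1}(1-m)_{N-j}}{(j-1)!\,(N-j)!}\,\delta(\omega-tqp_j),
\label{betabin}
\end{equation}
where $(x)_n$ is the rising factorial. For the unmagnetized spin chain all $N$ weights are equal. By spin isotropy, this determines exactly the correlation function found empirically in Ref.~\cite{bh}. In general, Eq.~(\ref{betabin}) is $\rho_b$ times a beta-binomial distribution. For $|m|<1$, the limiting density of $\nu=\omega/\varepsilon(q)$ is
\begin{equation}
f_m(\nu)=\frac{\sin\pi m}{2\pi m}\Big(\frac{1+\nu}{1-\nu}\Big)^m,\qquad|\nu|<1,
\label{fm}
\end{equation}
with $f_0=1/2$.

To extend this to all $k$, let $\LL=[\HH,\,\cdot\,]$ and consider
$M_n(k,N)=N^{-1}\langle\hat O_k^\dagger\LL^n\hat O_k\rangle$.
Apart from a factor $(2\pi^2t/N^2)^n$, this is the $n$th moment of $S_O$. Here $O$ is either $X^{ab}$ or a real combination $\sum_ao_aX^{aa}$. We shall show that $M_n$ is a polynomial, and then determine its leading part from its behavior at fixed $k$. Since $\sum_i\zeta_i^k=0$, we may subtract its mean from each $O_i^\dagger$ in the left factor. An expectation value then vanishes unless $i$ is among the sites on which the other operators act.

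Expand the nested commutators. Only connected sets of bonds contribute. The state is invariant under permutations of the sites, so each expectation value depends only on which site indices coincide. Write $w_{ij}=(\zeta_i+\zeta_j)/(\zeta_i-\zeta_j)$, so that $\sin^{-2}[\pi(i-j)/N]=1-w_{ij}^2$. Then $M_n$ is a linear combination, with coefficients independent of $k$ and $N$, of sums
\begin{equation}
\frac1N{\sum}'(\zeta_j/\zeta_i)^k\prod_{\rm edges}(1-w^2).
\label{graph}
\end{equation}
Each runs over the placements on distinct sites of a connected graph with $n$ edges. The sites $i$ and $j$ carry two marked vertices, which may be the same.

The basic lattice sum follows from the residue theorem:
\begin{equation}
\sum_{z^N=1,\ z\ne1}z^k\Big(\frac{z+1}{z-1}\Big)^l
=-\mathop{\rm Res}_{y=0}\frac{Ne^{ky}\coth^l(y/2)}{e^{Ny}-1},\qquad1\le k\le N-1 .
\label{res}
\end{equation}
The right side is a polynomial in $(k,N)$ of total degree at most $l$. For $k=0$ there is an extra term $(-1)^lN$, so for $l\ge1$ the sum is a polynomial $Q_l(N)$ of degree at most $l$.

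Now expand the product in Eq.~(\ref{graph}). Give each monomial a weight equal to its degree in $N$ and the $w$'s, plus the number of connected components of the graph formed by its $w$'s, minus one. Initially the weight is at most $2n$. To eliminate an unmarked vertex at site $x$, use
\begin{equation}
w_{xu}w_{xv}=1+w_{uv}(w_{xu}-w_{xv})\qquad(u\ne v)
\end{equation}
until it has at most one neighbor. This does not raise the weight, since the term 1 loses two factors and gains at most two components. If $x$ is isolated, its sum gives $N$ minus a constant, and removes one component. If it has one neighbor $u$, the sum of $w_{xu}^l$ is $Q_l(N)-\sum_vw_{vu}^l$, where $v$ runs over the other occupied sites. Again the weight does not rise. When only the marked vertices remain, we apply Eq.~(\ref{res}).

It follows that, for $N>n+1$ and $1\le k\le N-1$, $M_n(k,N)$ is a polynomial of total degree at most $2n$. Reflection of the ring gives the polynomial identity
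\begin{equation}
M_n(k,N)=M_n(N-k,N).
\label{sym}
\end{equation}

Next we hold $k$ fixed. In the space of distinguishable particles, write $z=z_N$ and $D=D_N$. Equation~(\ref{cyclic}) gives $\LL z=zD$, and we have shown that $\LL D=0$. By the Leibniz rule, $\LL^nz^k$ is a sum of $k^n$ terms $z^kD_{(l_1)}\cdots D_{(l_n)}$, where $D_{(l)}=z^{-l}Dz^l$ and $0\le l\le k-1$. If $Y_i$ projects onto particle $N$ being at site $i$, then
\begin{equation}
D_{(l)}=\sum_{i,j}J_l(i,j)\,Y_iP_{ij},\qquad J_l(i,j)=(\zeta_j/\zeta_i)^l(w_{ji}+1),\qquad J_l(i,i)=0 .
\end{equation}
The products of one $Y_i$ with a permutation of the sites are linearly independent, and the $O_i$ transform under permutations as the $Y_i$ do. We may therefore replace $Y_i$ by $O_i$ in the expansion of $\LL^nz^k$. Thus $\LL^n\hat O_k$ is a sum of $k^n$ path sums
\begin{equation}
\sum_{j_0,\dots,j_n}\zeta_{j_0}^k\prod_{e=1}^nJ_{l_e}(j_{e-1},j_e)\;O_{j_0}P_{j_0j_1}\cdots P_{j_{n-1}j_n}.
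\label{path}
\end{equation}

The coincidences among $j_0,\dots,j_n$ define a partition $\Gamma$ of $\{0,\dots,n\}$, with consecutive labels in different parts. We view $\Gamma$ as the connected graph traced out by the path. Let $G(\Gamma,v)$ be the expectation of the operator in Eq.~(\ref{path}), multiplied on the left by the centered $O^\dagger$ at the vertex $v$. We remove the requirement that different vertices occupy different sites by inclusion and exclusion. This replaces $G$ by
\begin{equation}
c(\Gamma,v)=\sum_{\Gamma'\le\Gamma}\mu(\Gamma',\Gamma)\sum_{v'\in\Gamma',\ v'\subset v}G(\Gamma',v'),
\end{equation}
where $\mu$ is the M\"obius function of the lattice of partitions. These coefficients do not depend on $N$, $k$ or the $l_e$.

The unrestricted sums can be done in momentum space, where
\begin{equation}
\tilde J_l(\kappa)=\sum_jJ_l(i,j)(\zeta_j/\zeta_i)^\kappa=N-1-2\,[(l+\kappa)\bmod N].
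\end{equation}
The external phase shifts $l_e$ to $l_e-k$ on the edges traversed before the path first reaches $v$. A graph with $V$ vertices has $N^{n-V+1}$ assignments of momenta $\kappa_e$ conserved modulo $N$. Including the prefactor $1/N$, its amplitude is therefore the average of the product of the $\tilde J$'s over these assignments.

There are two kinds of edges. A bridge, whose removal disconnects the graph, has $\kappa_e=0$. It contributes $-N+O(1)$ if it lies before $v$, and $N+O(1)$ otherwise. Any other edge lies on a loop, so its momentum is uniformly distributed. On such an edge the shifted $\tilde J_l$ differs from $\tilde J_0$ by $O(1)$, except with probability $O(1/N)$.

Let $h(\Gamma)$ be the limit of the average of $\prod\tilde J_0(\kappa_e)/N$, taken over the edges which are not bridges. The limit exists because the average is a Riemann sum. If $b(\Gamma,v)$ bridges precede $v$, all $k^n$ path sums have the same leading behavior, and
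\begin{equation}
\lim_{N\to\infty}\frac{M_n(k,N)}{N^n}=\gamma_nk^n,\qquad
\gamma_n=\sum_{\Gamma,v}(-1)^{b(\Gamma,v)}c(\Gamma,v)\,h(\Gamma).
\label{fixedk}
\end{equation}

We can now combine the two arguments. By Eq.~(\ref{fixedk}), the polynomial $M_n$ has degree at most $n$ in $N$, and the coefficient of $N^n$ is $\gamma_nk^n$. Its homogeneous part of degree $2n$ is therefore divisible by $k^n$. By Eq.~(\ref{sym}) it is also divisible by $(N-k)^n$, and so it equals $\gamma_nk^n(N-k)^n$. The remainder has total degree at most $2n-1$, and degree at most $n-1$ in $N$. For $k\le N/2$ it is $O(k^nN^{n-1})$. Hence
\begin{equation}
M_n(k,N)=[k(N-k)]^n\big[\gamma_n+O(1/N)\big],\qquad\text{uniformly for }1\le k\le N-1 .
\label{collapse}
\end{equation}
Since $(2\pi^2t/N^2)\,k(N-k)=\varepsilon(q)$, the limiting moments of $\omega/\varepsilon(q)$ are the same at every wavevector. For $O=X^{ab}$, we know from $k=1$ that they are the moments of $\rho_bf_m$.

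It remains to find $\gamma_n$ for $O=\sum_ao_aX^{aa}$. By linearity, we may keep $O$ in the left factor and put $X^{aa}$ in the right one. Call the result $\gamma_n^a$. Let $G(\Gamma)=\langle X^{aa}_{j_0}P_{j_0j_1}\cdots P_{j_{n-1}j_n}\rangle$, and let $c(\Gamma)=\sum_{\Gamma'\le\Gamma}\mu(\Gamma',\Gamma)G(\Gamma')$. Inserting the centered $O$ at a site differentiates with respect to a field coupled to $O$ on that site. Thus $\sum_vc(\Gamma,v)=\partial c(\Gamma)$, where $\partial$ is the derivative with respect to a uniform field.

Suppose that a bridge $(i,j)$ splits $\Gamma$ into $\Gamma_1$ and $\Gamma_2$. Move $X^{aa}$ along the path to $i$. The number of each species on $\Gamma_1$ must be conserved, so only the part $\eta_aX_i^{aa}X_j^{aa}$ of $X_i^{aa}P_{ij}$ contributes. Hence $G(\Gamma)=\eta_aG(\Gamma_1)G(\Gamma_2)$, even when the densities depend on the site. The M\"obius function and $h$ also factorize. All graphs can therefore be assembled from the bridgeless ones, including the single vertex, whose formal generating series is
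\begin{equation}
B(y)=\eta_a\sum_{\Gamma\ {\rm bridgeless}}c(\Gamma)\,h(\Gamma)\,y^{n+1}.
\end{equation}
In Eq.~(\ref{fixedk}), each piece before the marked one contributes $-B$, and each piece after it contributes $B$. This gives
\begin{equation}
\eta_a\sum_n\gamma_n^ay^{n+1}=\frac1{1+B}\,\partial B\,\frac1{1-B}=\frac12\,\partial\ln\frac{1+B}{1-B}.
\label{marked}
\end{equation}

To evaluate $B$, consider the path sum (\ref{path}) with $O=X^{aa}$, $k=0$ and all $l_e=0$. With species $a$ placed last, its expectation in $|s\rangle$ is $N_a\langle s|D_N^n|s\rangle$. Every bridge now contributes $N+O(1)$, so that $\eta_a\sum_n(y/N)^{n+1}\langle N_aD_N^n\rangle$ tends to $B/(1-B)$, order by order in $y$. On the other hand, Eq.~(\ref{prob}) gives
\begin{equation}
1+\langle s|\frac{2\eta_aN_a}{\xi-D_N}|s\rangle=\prod_{j:\,s_j=a}\Big(1+\frac{2\eta_a}{\xi-2j+N+1}\Big).
\end{equation}
Average over the independent letters, set $\xi=N/y$, and let $N\to\infty$. The convergence is uniform for $|y|\le1/2$, and we obtain
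\begin{equation}
\frac{1+B}{1-B}=\Big(\frac{1+y}{1-y}\Big)^{\eta_a\rho_a}.
\end{equation}
Equation~(\ref{marked}) now gives $\gamma_n^a=\frac12(\partial\rho_a)\int_{-1}^1\nu^nd\nu$. Finally, $\sum_ao_a\,\partial\rho_a$ is the single-site variance of $O$.

In both cases the limiting moments belong to a measure of compact support, so their convergence implies weak convergence in $\nu=\omega/\varepsilon(q)$. By Eq.~(\ref{collapse}), this holds along any sequence of nonzero wavevectors. At infinite temperature and as $N\to\infty$, our results are the following.
\begin{enumerate}
\item For $a\ne b$ and $m=\eta_b\rho_b-\eta_a\rho_a$ with $|m|<1$,
\begin{equation}
S_{X^{ab}}(q,\omega)=\frac{\rho_b}{\varepsilon(q)}\,f_m\Big(\frac\omega{\varepsilon(q)}\Big).
\label{offdiag}
\end{equation}
For $S^+$, the exponent is $m=\rho_\up-\rho_\down$.
\item The charge and longitudinal spin structure factors are flat:
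\begin{equation}
S_O(q,\omega)=\frac{\langle O^2\rangle-\langle O\rangle^2}{2\varepsilon(q)}\quad\text{for }|\omega|<\varepsilon(q),\qquad O=\sum_ao_aX^{aa},
\end{equation}
and they vanish outside this interval.
\item Adding the electron addition and removal parts of Eq.~(\ref{offdiag}) gives
\begin{equation}
A^{\sigma0}(q,\omega)=\frac{\sin\pi\rho_{-\sigma}}{2\pi\varepsilon(q)}\left[\frac{\varepsilon(q)+\omega}{\varepsilon(q)-\omega}\right]^{1-\rho_{-\sigma}},\qquad|\omega|<\varepsilon(q),
\label{electron}
\end{equation}
for $0<\rho_{-\sigma}<1$. Here $\omega$ is measured from the bottom of the bare band, $-\pi^2t/3$.
\end{enumerate}
As $\rho_{-\sigma}\to0$, Eq.~(\ref{electron}) tends to the free-electron pole at $\omega=\varepsilon(q)$. Any nonzero density of opposite spins turns this pole into a power-law edge. For a single hole in the unmagnetized spin chain, the edge is an inverse square root.

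To conclude, inserting a flux quantum on one particle generates the whole spectrum of the $1/r^2$ t-J model, for arbitrary charge and spin fluxes and any number of species. It also gives the matrix elements needed to pass from the free energy to thermal spectral functions. We have obtained the electron and spin-flip spectra at every temperature for the smallest wavevector, and the electron, spin and charge spectra at every wavevector for infinite temperature. We have not solved the case in which both the temperature and the wavevector are general. There the thermal weight adds further bonds to the graphs, and the degree count leading to Eq.~(\ref{collapse}) no longer fixes the answer. It would be interesting to learn whether the sharp edges persist in that regime.

\end{document}
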